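\documentclass[10pt]{article}
\usepackage{times,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eg}{\varepsilon}

\begin{document}

\title{Time reversal in thermoacoustic tomography -\\
a short proof of the error estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thermoacoustic tomography asks for the initial value of a pressure wave whose
values are known on a surrounding surface. Time reversal approximates this
initial value by solving the wave equation backwards from a time $T$, with the
data smoothly cut off near $T$. For non-trapping sound speeds, Hristova deduced
a bound on the error from the decay of local energy. This note gives a short
proof of her theorem. The reconstructed wave is compared with the true wave
multiplied by the cut-off, and their difference is a single Duhamel integral.
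No extension of the boundary data and no compatibility conditions are needed.
The dependence on the width $\eg\le 1$ of the cut-off improves from $\eg^{-2}$
to $\eg^{-1}$.
\end{abstract}

\section{Introduction}

Tissue heated by a brief electromagnetic pulse expands and emits ultrasound. In
thermoacoustic tomography one records this sound on a surface $S$ around the
body and tries to recover the initial pressure, which shows where the pulse was
absorbed (see the survey \cite{KuKu}).

Let $B\subset\RR^n$ be a bounded domain with smooth boundary $S$. The dimension
$n$ is arbitrary. Throughout, the sound speed $c(x)$ is smooth, positive, and
equal to $1$ outside a compact set, and the initial pressure $f\in L^2(\RR^n)$
has compact support in $B$. With $\Box=\partial_t^2-c^2(x)\Delta$, the pressure
$p$ and the data $g$ are given by
\begin{equation}\label{E:TAT}
\left\{\begin{array}{ll}
\Box p=0 & \mbox{in } \RR^n\times(0,\infty),\\
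p(x,0)=f(x),\quad p_t(x,0)=0, & \\
g=p & \mbox{on } S\times(0,\infty).
\end{array}\right.
\end{equation}

Recovery of $f$ by time reversal is discussed in \cite{FPR,BMHP,HKN}. The error
estimate considered here is due to Hristova \cite[Theorem 3]{Hristova}. Her
proof starts from Vainberg's decay theorem for (\ref{E:TAT}). As in Agranovsky
and Kuchment \cite{AK}, the boundary values are removed by subtracting their
harmonic extension. She then verifies compatibility conditions of all orders,
applies a regularity theorem for the mixed problem, avoids its exponentially
growing constant by a separate energy argument, and bounds the resulting terms
by trace and extension inequalities. Stefanov and Uhlmann
\cite[Corollary 1]{SU} gave a short error estimate for a different
reconstruction, in which the data are not cut off and the terminal value is a
harmonic function.

The proof below starts from the same theorem of Vainberg, which is quoted and
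not reproved, and replaces all the remaining steps by one formula. The data need
no artificial extension into $B$, because the wave $p$ already extends them.
The splitting that expresses this, and its treatment by Duhamel's formula, were
used by Holman and Kunyansky \cite[Section 2.2]{HK} for another problem. They
considered a reflecting cavity, where nothing decays, with $f\in H^1$ and a
cut-off spread over the whole interval $[0,T]$. The contribution of this note is
to show that in free space the same splitting gives Hristova's theorem in full,
for $f\in L^2$ and with a better constant.

Section \ref{S:second} recalls the decay theorem and defines the
reconstruction. Section \ref{S:error_est} contains the error estimate and its
proof. Section \ref{S:conclusion} adds some refinements, which the proof does
not use.

\section{Non-trapping speeds and time reversal}\label{S:second}

\subsection{Non-trapping speeds}

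A \emph{ray} is the $x$-component of a trajectory, with $\xi\neq0$, of the
Hamiltonian $\frac12c^2(x)|\xi|^2$.

\begin{definition}
The speed $c$ is non-trapping if $|x(t)|\to\infty$ as $t\to\infty$ along every
ray.
\end{definition}

For such speeds the wave becomes smooth in $\bar B$ and then decays.

\begin{theorem}[Vainberg \cite{Vainberg}; see
{\cite[Theorem 2.104]{EgorovShubin}}]\label{T:decay}
Let $c$ be non-trapping. There are $T_0\ge1$ and $\delta>0$, independent of $f$,
such that $p$ is smooth on $\bar B\times(T_0,\infty)$ and satisfies there, for
every $k\geq0$ and every multi-index $m$,
\[
|\partial_t^k\partial_x^m p(x,t)|\le C_{k,m}\,\eta_k(t)\,\|f\|_{L^2(B)},
\qquad
\eta_k(t)=\left\{\begin{array}{ll}
t^{-n+1-k}, & n \mbox{ even},\\
e^{-\delta t}, & n \mbox{ odd}.
\end{array}\right.
\]
The constants $C_{k,m}$ do not depend on $f$. For $n\ge2$ the same bounds hold
for the solution with initial data $(0,f)$.
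\end{theorem}

Section \ref{S:error_est} uses this only for $p$ and its first derivatives.

\subsection{The reconstruction}\label{SS:TR}

Fix $\varphi\in C^\infty(\RR)$ with $\varphi=1$ on $(-\infty,-1]$ and
$\varphi=0$ on $[0,\infty)$. For $0<\eg<T$ put, as in \cite{Hristova},
\[
\alpha=\min\{\eg,1\},\qquad \varphi_\eg(t)=\varphi\big((t-T)/\alpha\big).
\]
Time reversal approximates $f$ by $v(\cdot,0)$, where
\begin{equation}\label{E:TR}
\left\{\begin{array}{ll}
\Box v=0 & \mbox{in } B\times(0,T),\\
v=v_t=0 & \mbox{at } t=T,\\
v=\varphi_\eg g & \mbox{on } S\times(0,T).
\end{array}\right.
\end{equation}

Since $f$ is only in $L^2$, we specify the meaning of (\ref{E:TR}). We have
$p\in C([0,\infty);L^2(\RR^n))$ and $\Delta p=c^{-2}p_{tt}$, so integrating $p$
against a test function of $t$ gives an element of $H^2(\RR^n)$. Thus $p$ is a
distribution in $t>0$ with values in $H^1(B)$, and $g$ is its trace. A solution
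of (\ref{E:TR}) is a distribution of the same kind that satisfies $\Box v=0$ in
$B\times(0,\infty)$, vanishes for $t>T$, and has trace $\varphi_\eg g$. This
includes finite energy solutions, extended by zero past $T$.

There is at most one solution. Indeed, the difference of two, mollified in $t$,
is a smooth $H^1_0(B)$-valued solution of the wave equation. Its energy is
constant and vanishes for large $t$. The proof below constructs the solution,
and shows that it is continuous in $L^2(B)$ up to $t=0$.

\section{The error estimate}\label{S:error_est}

The error is $e=p-v$ on $B\times[0,T]$. We measure it by
\[
\|e(t)\|_E=\|e(t)\|_{H^1(B)}+\|e_t(t)\|_{L^2(B)}.
\]
The letter $C$ stands for constants that depend only on $B$, $c$ and the fixed
profile $\varphi$.

\begin{theorem}\label{T:main}
Let $c$ be non-trapping, and let $T_0$ and $\delta$ be as in Theorem
\ref{T:decay}. If $\eg>0$ and $T-\eg>T_0$, then
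\begin{itemize}
\item for even $n$,
\[
\max_{0\le t\le T}\|e(t)\|_E\le
\frac{C}{\min\{\eg,1\}}\,(T-\eg)^{-n+1}\,\|f\|_{L^2(B)};
\]
\item for odd $n$,
\[
\max_{0\le t\le T}\|e(t)\|_E\le
\frac{C}{\min\{\eg,1\}}\,e^{-\delta(T-\eg)}\,\|f\|_{L^2(B)}.
\]
\end{itemize}
In particular, $f-v(0)$ lies in $H^1_0(B)$, and its $H^1$ norm obeys the same
bounds.
\end{theorem}

Since $\min\{\eg,1\}\ge\min\{\eg^2,1\}$, this contains
\cite[Theorem 3]{Hristova}, where the factor is $C/\min\{\eg^2,1\}$.

\begin{proof}
The function $\varphi_\eg p$ has the boundary and terminal values required of
$v$. It fails to solve the wave equation by
\[
F:=\Box(\varphi_\eg p)=2\varphi_\eg'\,p_t+\varphi_\eg''\,p .
\]
This vanishes for $t$ outside $[T-\alpha,T]$, and on that interval $p$ is smooth
in $\bar B$. Put $M=\max_{T-\alpha\le t\le T}\|p(t)\|_E$.

Let $A$ be the positive square root of the Dirichlet operator $-c^2\Delta$ in
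$L^2(B,c^{-2}dx)$, and write $\|\cdot\|$ for the norm of this space. The domain
of $A$ is $H^1_0(B)$, and $\|Ah\|=\|\nabla h\|_{L^2(B)}$. Define
\begin{equation}\label{E:w}
w(t)=\int_t^\infty A^{-1}\sin\big((s-t)A\big)F(s)\,ds,
\quad\mbox{so}\quad
w_t(t)=-\int_t^\infty\cos\big((s-t)A\big)F(s)\,ds .
\end{equation}
Then $w$ is continuous in $H^1_0(B)$, $w_t$ is continuous in $L^2(B)$, and $w=0$
for $t\ge T$. One more differentiation, in the weak sense, gives $\Box w=F$.
Hence $\varphi_\eg p-w$ solves (\ref{E:TR}) and so equals $v$. In other words,
\begin{equation}\label{E:split}
e=(1-\varphi_\eg)\,p+w .
\end{equation}

The first term vanishes for $t\le T-\alpha$. On $[T-\alpha,T]$ its $E$-norm is
at most $CM/\alpha$, because $|\varphi_\eg'|\le C/\alpha$. For the second term,
the sine and cosine in (\ref{E:w}) have operator norm at most $1$, so
Poincar\'e's inequality gives
\[
\|w(t)\|_E\le C\big(\|Aw(t)\|+\|w_t(t)\|\big)
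\le C\int_{T-\alpha}^T\|F(s)\|\,ds
\le C\alpha\Big(\frac1\alpha+\frac1{\alpha^2}\Big)M .
\]
As $\alpha\le1$, we obtain
\begin{equation}\label{E:transfer}
\max_{0\le t\le T}\|e(t)\|_E\le\frac{C}{\alpha}\,M .
\end{equation}
Finally, $T-\alpha\ge T-\eg>T_0\ge1$, so Theorem \ref{T:decay} gives
$M\le C\eta_0(T-\eg)\|f\|_{L^2(B)}$. At $t=0$, formula (\ref{E:split}) reads
$f-v(0)=w(0)\in H^1_0(B)$.
\end{proof}

\section{Final Remarks}\label{S:conclusion}

\begin{itemize}
\item \emph{The role of decay.} The proof of (\ref{E:transfer}) only needs
$(p,p_t)$ to be continuous in $H^1(B)\times L^2(B)$ on $[T-\alpha,T]$. For
$f\in H^1_0(B)$ it therefore applies to trapping speeds too, and any bound on
$M$ becomes a bound on the error. Conversely, $\|e(T)\|_E=\|p(T)\|_E$, so no
estimate of this form can hold without local decay.

\item \emph{One more power of $T$ in even dimensions.} We have $p=q_t$, where
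$q$ is the solution with initial data $(0,f)$. Applying Theorem \ref{T:decay} to
$q$ gives $M\le C(T-\eg)^{-n}\|f\|_{L^2(B)}$. By (\ref{E:transfer}), the
exponent $-n+1$ in Theorem \ref{T:main} can be replaced by $-n$. In the plane
the error is thus $O(T^{-2})$. Decay faster than $T^{-1}$ was observed
numerically in \cite[Section 4]{Hristova}.

\item \emph{Narrow cut-offs.} The factor $\alpha^{-1}$ can be lowered to
$\alpha^{-1/2}$, which is the order suggested by the boundary regularity theory
of \cite{LLT}. It suffices to cut off in space as well. Take a smooth $\chi(x)$
that equals $1$ near $S$, is supported within distance $\alpha$ of $S$, and has
$|\partial^m\chi|\le C\alpha^{-|m|}$ for $|m|\le2$. Put
$\psi=(1-\varphi_\eg)\chi$, and let $N$ be the maximum of
$|p|+|p_t|+|\nabla p|$ on $\bar B\times[T-\alpha,T]$. The support of $\chi$ has
volume at most $C\alpha$, so for $T-\alpha\le t\le T$,
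\[
\|(\psi p)(t)\|_E\le C\alpha^{-1/2}N,\qquad
\|\Box(\psi p)(t)\|_{L^2(B)}\le C\alpha^{-3/2}N .
\]
Both quantities vanish at earlier times. The function $z=e-\psi p$ is zero on
$S$, satisfies $\Box z=-\Box(\psi p)$, and has $\|z(T)\|_E\le C\alpha^{-1/2}N$.
It is the sum of an integral as in (\ref{E:w}), taken up to $T$, and a
homogeneous Dirichlet wave of constant energy. Hence
$\|z(t)\|_E\le C\alpha^{-1/2}N$ on $[0,T]$, and the same bound holds for $e$.
Theorem \ref{T:decay} bounds $N$ just as it bounds $M$.
\end{itemize}

\end{document}
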